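# Exact maximum allocations throughout the cuckoo hashing process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frieze and Melsted expressed the maximum matching size of a random left-regular bipartite graph, at one prescribed density, in terms of its core. We prove an exact core formula for every bucket capacity and every number of copies per item. With high probability it holds at all times of the insertion process simultaneously. In particular, the table first fails at exactly the step at which its core becomes overloaded. We also prove that the failure time is asymptotically Gaussian, with a closed-form variance and an error bound that is optimal up to logarithmic factors.

## 1. Introduction

Fix integers $d>\ell\ge1$ and $k\ge1$, put $r=d-\ell$, and assume $rk\ge2$. There are $m$ buckets. Items $1,2,\dots$ arrive, and each makes $d$ independent uniform choices of bucket. Let $G_n$ be the bipartite multigraph formed by the buckets and the first $n$ items.

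Let $\mu_n$ be the maximum number of edges in a subgraph of $G_n$ with item degrees at most $\ell$ and bucket degrees at most $k$. The *deficiency* and the *failure time* are
$$D_n=\ell n-\mu_n,\qquad \tau=\min\{n:D_n>0\}.$$
The case $k=\ell=1$ is maximum matching, and $\ell=1$ is cuckoo hashing with buckets of size $k$. The excluded case $r=k=1$ is governed by the giant component transition.

Put $\kappa(v)=r$ for items and $\kappa(v)=k$ for buckets. The *excess* of a vertex set $W$ spanning $e(W)$ edges is
$$\operatorname{ex}(W)=e(W)-\sum_{v\in W}\kappa(v).$$
The *core* $K_n$ is what remains of $G_n$ after repeatedly deleting vertices $v$ of degree at most $\kappa(v)$. Put $X_n=\operatorname{ex}(K_n)$. For $k=\ell=1$, the core is the graph $\Gamma_1$ of [FM], with sides $L_1,R_1$, and $X_n=|L_1|-|R_1|$.

### Previous results

**The case $k=\ell=1$.** The main theorem of Frieze and Melsted [FM] says that, for a prescribed $n=\alpha m$, with high probability $\mu_n=n-\max(0,X_n)$. It also determines $X_n$ up to $o(m)$. The threshold was found independently in [FP, DG], and the limit of $\mu_n/m$ also follows from [BLS].

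For random XORSAT, which has the same core, Pittel and Sorkin [PS] located the transition at $X_n=O(1)$. Goswami [G] then obtained a Gaussian scaling window. His error is $O(m^{-\eta})$ for an unspecified $\eta>0$, and his variance is defined by a matrix differential equation. His analysis of the core also applies to matchings, so I do not claim the Gaussian limit itself as new when $k=\ell=1$.

**General parameters.** The threshold was found in [CSW, FR] for $d=2$, in [FKP] for $\ell=1$, and by Gao and Wormald [GW] for large $k$. Lelarge [L] found the threshold and the limit of $\mu_n/m$ for all parameters, and [LLM] extends this further. These results determine $\tau$, and $\mu_n$ above the threshold, up to $o(m)$. Asymptotic normality of the cores of random graphs ($d=2$) is due to Janson and Luczak [JL].

### New results

By max-flow min-cut, $D_n=\max_W\operatorname{ex}(W)$, and there is a unique smallest maximiser $W_n$ (Lemma 4). It is the canonical witness to the failure of Hall's condition. The *slack* of a core vertex is $\operatorname{sl}(v)=\deg_{K_n}(v)-\kappa(v)-1\ge0$.

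**Theorem 1.** There is $\eta>0$ such that, with probability $1-O(m^{-\eta})$, the following hold for all $n\ge0$ simultaneously.

(a) $\mu_n=\ell n-\max(0,X_n)$. In particular, $\tau=\min\{n:X_n>0\}$.

(b) If $D_n>0$, then $W_n$ is obtained from $K_n$ by deleting the unicyclic components of the subgraph induced by the vertices of slack zero.

For fixed $C$ and any single $n\le Cm$, the formula in (a) and statement (b) hold with probability $1-O(1/m)$.

To state the second theorem, define
$$\phi(x)=\mathbb E(\mathrm{Bin}(d,x)-r)_+,\qquad g(x)=\phi'(x)/d=\mathbb P(\mathrm{Bin}(d-1,x)\ge r),$$
$$\psi(\lambda)=\mathbb E(\mathrm{Po}(\lambda)-k)_+,\qquad Q(\lambda)=\psi'(\lambda)=\mathbb P(\mathrm{Po}(\lambda)\ge k).$$
Let $c_0$ be the least $c$ for which
$$x=Q(\lambda),\qquad \lambda=cd\,g(x)\tag{1}$$
has a positive solution. For $c>c_0$, take the largest solution $(x,\lambda)=(x(c),\lambda(c))$ and put
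$$f(c)=c\phi(x)+\psi(\lambda)-\lambda x,$$
$$\sigma^2(c)=c\operatorname{Var}\big[(\mathrm{Bin}(d,x)-r)_+\big]+\operatorname{Var}\big[(\mathrm{Po}(\lambda)-k)_+\big]-\lambda x.$$
The function $f$ has a unique zero $c^*>c_0$ (Lemma 3), which is the known threshold.

We write $\tilde O$ for bounds up to a factor $(\log m)^{O(1)}$, and $d_{\rm K}$ for the Kolmogorov distance. Let $\mathcal N$ be a standard normal variable.

**Theorem 2.** (a) Uniformly for $c=n/m$ in a compact subset of $(c_0,\infty)$, we have $\sigma(c)>0$ and
$$d_{\rm K}\Big(D_n,\ \big(mf(c)+\sigma(c)\sqrt m\,\mathcal N\big)_+\Big)=\tilde O(m^{-1/2}).$$

(b) With $\nu=\sigma(c^*)/\phi(x(c^*))$,
$$d_{\rm K}\big(\tau,\ c^*m+\nu\sqrt m\,\mathcal N\big)=\tilde O(m^{-1/2}),\qquad \mathbb E\tau=c^*m+\tilde O(1).$$

For example, $d=3$ and $k=\ell=1$ give $c^*\approx0.9179$ and $\nu\approx0.321$. Since $\tau$ is an integer, the distance in (b) cannot be $o(m^{-1/2})$. By contrast, the Gaussian law for the *appearance* of the 2-core has a correction of order $m^{-1/6}$ [DM].

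To my knowledge, the following are new.

* **For $(k,\ell)\ne(1,1)$:** the exact formula, even at a single time above the threshold, and the width and shape of the critical window.
* **For all parameters, including those of [FM]:** the simultaneous and hitting-time statements, the description of the witness, the error $\tilde O(m^{-1/2})$, and the estimate of $\mathbb E\tau$.

The main new step is Lemma 6. We assign a small random fraction of the core's edges to random endpoints. This leaves the excesses of the empty set and of the whole core unchanged, but rewards every other set in proportion to its boundary. The law of large numbers of [LLM], applied to the perturbed core, then forces maximisers to have small boundary. Two counting arguments make this conclusion exact.

Throughout, "w.o.p." means with probability $1-O(m^{-A})$ for every fixed $A$.

## 2. Deterministic preliminaries

For a positive solution of (1), put $\theta=\theta_I\theta_B$, where
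$$\theta_I=\frac{xg'(x)}{g(x)}=\frac{r\,\mathbb P(\mathrm{Bin}(d-1,x)=r)}{g(x)},\qquad \theta_B=\frac{\lambda Q'(\lambda)}{Q(\lambda)}=\frac{k\,\mathbb P(\mathrm{Po}(\lambda)=k)}{Q(\lambda)}.$$
By (1), $\theta=c\phi''(x)\psi''(\lambda)$.

**Lemma 3.** For $c>c_0$, system (1) has exactly two positive solutions. At the larger one, $\theta<1$. At the smaller one, $c\phi(x)+\psi(\lambda)-\lambda x<0$. Moreover $f'(c)=\phi(x(c))$, and $f$ has a unique zero $c^*>c_0$.

*Proof.* Parametrise the positive solutions by $\lambda$, so that $x=Q(\lambda)$ and $c=\lambda/(d\,g(Q(\lambda)))$. The derivative of $\log c$ with respect to $\log\lambda$ is $1-\theta$.

The ratio $r/\theta_I$ is a polynomial in $x/(1-x)$, and $k/\theta_B$ is a power series in $\lambda$. Both have positive coefficients and constant term 1. Hence $\theta$ decreases strictly from $rk\ge2$ to $0$. So $c$ decreases from $\infty$ to $c_0$ and then increases to $\infty$.

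Along this curve, (1) shows that $F=c\phi(x)+\psi(\lambda)-\lambda x$ satisfies $\mathrm dF=\phi(x)\,\mathrm dc$. Also $F\to0$ as $\lambda\to0$, since $c\phi(x)\le cx\phi'(x)=\lambda x$. Thus $F$ is negative on the first branch, including its endpoint, and increases to $\infty$ on the second. ∎

**Lemma 4.** (i) Take any bipartite multigraph of items and buckets, with nonnegative integers $\kappa(v)$. Let $\mu$ be the maximum size of a subgraph with degree at most $(\deg v-\kappa(v))_+$ at each item and at most $\kappa(v)$ at each bucket. Then
$$\max_W\operatorname{ex}(W)=\sum_{\text{items }v}(\deg v-\kappa(v))_+-\mu.$$

(ii) There is a unique smallest maximiser, and it can only grow when items are added.

(iii) We have $W_n\subseteq K_n$. Every component $F$ of $K_n-W_n$ satisfies $e(F)-|F|\ge\operatorname{sl}(F)$, where $\operatorname{sl}(F)$ is its total slack.

(iv) Suppose that $W_n=\emptyset$, or that no component of $K_n-W_n$ has more edges than vertices. Then the conclusions of Theorem 1 hold at time $n$.

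*Proof.* (i) If $\kappa(v)>\deg v$ at an item, lowering $\kappa(v)$ to $\deg v$ changes neither side. So assume this does not occur. By max-flow min-cut, $\mu$ is the minimum, over item sets $A$ and bucket sets $S$, of
$$\sum_{\text{items }v\notin A}(\deg v-\kappa(v))+\kappa(S)+e(A,S^c)=\sum_{\text{items }v}(\deg v-\kappa(v))-\operatorname{ex}(A\cup S).$$

(ii) Excess is supermodular, so maximisers are closed under intersection. Let $W'$ and $W$ be the smallest maximisers before and after adding items. Then
$$\operatorname{ex}(W\cap W')\ge\operatorname{ex}(W')+\operatorname{ex}(W)-\operatorname{ex}(W\cup W')\ge\operatorname{ex}(W'),$$
so $W'\subseteq W$.

(iii) By minimality, each $v\in W_n$ has degree greater than $\kappa(v)$ inside $W_n$. Hence $W_n\subseteq K_n$. For $R\subseteq K_n$,
$$\operatorname{ex}(K_n\setminus R)=X_n+e(R)-|R|-\operatorname{sl}(R).\tag{2}$$
The correction term is additive over the components of $R$. A component with a negative contribution could be put back to increase the excess.

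(iv) If $W_n=\emptyset$, then $X_n\le D_n=0$. Otherwise, (iii) shows that all components of $K_n-W_n$ are unicyclic and have slack zero. By (2), $D_n=X_n$.

Since $K_n$ is now a maximiser, (2) shows that no component of the slack-zero subgraph has more edges than vertices. So $K_n-W_n$ lies in the union of its unicyclic components. Conversely, deleting that union leaves a maximiser, which must contain $W_n$. ∎

## 3. The distribution of the core

In Sections 3 and 4, $c=n/m$ lies in a fixed compact subset of $(c_0,\infty)$, and all estimates are uniform in $c$. Let $(x,\lambda)$ be the largest solution of (1), and put
$$y=g(x),\qquad N=dn,\qquad \Lambda=Nxy=m\lambda x.$$

Call a core degree sequence *typical* if its maximum is at most $\log m$ and the following hold, each with error at most $m^{2/3}$:

* for $j>r$, it has $n\,\mathbb P(\mathrm{Bin}(d,x)=j)$ items of degree $j$;
* for $j>k$, it has $m\,\mathbb P(\mathrm{Po}(\lambda)=j)$ buckets of degree $j$.

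A typical core has $\Lambda+o(m)$ edges and excess $mf(c)+o(m)$.

**Proposition 5.** Given its degree sequence, $K_n$ is a bipartite configuration model, that is, a uniform matching of its item and bucket half-edges. The degree sequence is typical w.o.p. Moreover $\sigma(c)>0$ and
$$d_{\rm K}\big(X_n,\ mf(c)+\sigma(c)\sqrt m\,\mathcal N\big)=\tilde O(m^{-1/2}).$$

*Proof.* We expose half-edges during peeling, as in [JL], but follow a deterministic schedule.

Generate $G_n$ by throwing $N$ half-edges one at a time into uniform buckets, and then matching them uniformly to the $N$ item half-edges. Call a vertex $v$, and its remaining half-edges, *light* if its remaining degree is at most $\kappa(v)$, and *heavy* otherwise.

An *item step* takes a light bucket half-edge, reveals its partner, and deletes both. The partner is a uniform remaining item half-edge. A *bucket step* is the same with the two sides exchanged. When no light half-edge remains, what is left is the core, and its matching is still uniform. This proves the first assertion.

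**Step 1: the schedule.** The function $u-Q(cd\,g(u))$ is positive on $(x,1]$. At $x$ it vanishes and has derivative $1-\theta>0$. Hence, for a small constant $b>0$, the function
$$\gamma(u)=\min\{1,\ g(u)+b(u-x)\}$$
satisfies
$$u-Q(cd\,\gamma(u))\ge b(u-x)\qquad(x\le u\le1).\tag{3}$$

Put $L_t=N-t$ and $x_0=y_0=1$. If $y_t>\gamma(x_t)$, perform a bucket step and multiply $y_t$ by $1-1/L_t$. Otherwise perform an item step and multiply $x_t$ by $1-1/L_t$. The other coordinate is unchanged. Let $T$ be the first $t$ with $x_t\le x+\Delta$, where $\Delta=m^{-1/2}\log^4m$.

This schedule is deterministic. By induction, for $t\le T$,
$$L_t=Nx_ty_t=\Theta(m),\qquad y_t=\gamma(x_t)+O(1/m).$$
In particular, $(x_T,y_T)=(x,y)+O(\Delta)$.

We halt if a scheduled step is impossible. We also halt if some initial degree exceeds $\log m$, which w.o.p. does not happen. All martingale differences below are set to zero after halting.

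**Step 2: martingales.** Fix one side of the graph and a target time $t\le T$. Let $w$ vanish on $\{0,\dots,\kappa\}$ and satisfy $|w(j+1)-w(j)|\le1$. Put
$$h(j,p)=\mathbb E\,w(\mathrm{Bin}(j,p)),\qquad A(j,p)=h(j+1,p)-h(j,p).$$
Then $h(j,p)=0$ for $j\le\kappa$, and
$$|A|\le1,\qquad p\,\partial_ph(j,p)=jA(j-1,p),\qquad|\partial_p^2h(j,p)|\le2j^2.$$

On the item side, consider $\sum_vh(\deg_sv,\,x_t/x_s)$ for $s\le t$, where $\deg_s$ is the degree after $s$ steps. Bucket steps do not change this sum. Suppose an item step hits an item of degree $J+1$, and put $p=x_t/x_{s+1}$. Since $x_t/x_s=p-p/L_s$, Taylor's formula shows that the sum changes by
$$-A(J,p)+\mathbb E[A(J,p)\mid\text{past}]+\tilde O(1/m).\tag{4}$$
The same holds on the bucket side, with $y_t/y_s$ in place of $x_t/x_s$.

For buckets we also include the throwing stage. Put
$$\hat h(j,z)=\mathbb E\,h(j+\mathrm{Po}(z),y_t),\qquad \hat A(j,z)=\hat h(j+1,z)-\hat h(j,z)=\partial_z\hat h(j,z).$$
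After $i$ throws, consider $\sum_v\hat h(\deg v,z)$ with $z=(N-i)/m$. A throw into a bucket of degree $J$ changes this sum by
$$\hat A(J,z)-\mathbb E[\hat A(J,z)\mid\text{past}]+O(1/m).\tag{5}$$

Summing (4) and (5), if the process reaches time $t$ then
$$\begin{aligned}\sum_{\text{items}}w(\deg_tv)&=n\,\mathbb E\,w(\mathrm{Bin}(d,x_t))+M_I+\tilde O(1),\\ \sum_{\text{buckets}}w(\deg_tv)&=m\,\mathbb E\,w(\mathrm{Po}(cd\,y_t))+M_B+\tilde O(1).\end{aligned}\tag{6}$$
Here $M_I$ and $M_B$ are sums of $O(m)$ martingale differences, each bounded by 2.

Apply Azuma's inequality with $w=\mathbf 1_{\{j\}}$, for all $\kappa<j\le\log m$ and $t\le T$. W.o.p., every such degree count is within $O(\sqrt m\log m)$ of its prediction in (6). The numbers of light item half-edges and light bucket half-edges are then, respectively,
$$Nx_t\big(y_t-g(x_t)\big)\quad\text{and}\quad Ny_t\big(x_t-Q(cd\,y_t)\big),\tag{7}$$
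up to $O(\sqrt m\log^3m)$.

The second quantity in (7) is $\Omega(m\Delta)$ by (3). So is the first whenever a bucket step is scheduled, since then $y_t>g(x_t)+b(x_t-x)$. By induction on $t$, w.o.p. the process reaches time $T$.

**Step 3: finishing the peeling.** At time $T$, the numbers $U_I,U_B$ of light item and bucket half-edges are $\tilde O(\sqrt m)$. Continue peeling in any order.

During the next $m^{2/3}$ steps, an item step lowers $U_B$ by 1. It raises $U_I$ only if it hits an item of degree $r+1$, and then by $r$. So the expected increase of $U_I$ is at most $\theta_I+o(1)$. The symmetric statement holds for bucket steps, with $\theta_B$.

Choose $\omega$ with $\theta_I<\omega<1/\theta_B$. Then $U_I+\omega U_B$ has bounded increments and drift at most a negative constant. By Azuma's inequality, w.o.p. peeling ends within $\tilde O(\sqrt m)$ further steps. The core's degree sequence is therefore typical w.o.p.

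Now consider
$$Z_t=\sum_v(\deg_tv-\kappa(v))_+-L_t,$$
with the sum over both sides. When peeling ends, it equals $X_n$. A step leaves $Z_t$ unchanged if the revealed partner is heavy, and raises it by 1 otherwise. In each of the $\tilde O(\sqrt m)$ steps after $T$, the partner is light with conditional probability $\tilde O(m^{-1/2})$. Hence $X_n=Z_T+\tilde O(1)$ w.o.p.

From now on take $t=T$ and $w(j)=(j-\kappa)_+$ in (6). The deterministic part of $Z_T$ is
$$n\phi(x_T)+m\psi(cd\,y_T)-Nx_Ty_T.$$
By (1), this function of $(x_T,y_T)$ is stationary at $(x,y)$. So it equals $mf(c)+O(m\Delta^2)$. Thus, w.o.p.,
$$X_n=mf(c)+M+\tilde O(1),\qquad M=M_I+M_B.\tag{8}$$

**Step 4: the variance.** Write $M=\sum_s\xi_s$, with one difference for each throw and each step. Let $V_s$ be the conditional variance of $\xi_s$. The degree counts predict the following laws for $J$.

* At throw $i$, the law is $\mathrm{Po}(i/m)$.
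* At an item step $s$, each $j\ge r$ has mass $\mathbb P(\mathrm{Bin}(d-1,x_s)=j)/y_s$.
* At a bucket step $s$, each $j\ge k$ has mass $\mathbb P(\mathrm{Po}(cd\,y_s)=j)/x_s$.

In the last two cases the remaining mass corresponds to light vertices, where $A=0$.

Let $\bar V_s$ be the variance of $\hat A(J,z)$ or $A(J,p)$ under the predicted law. It is deterministic. By Step 2, and by Azuma's inequality for the occupancy counts during the throws, w.o.p.
$$|V_s-\bar V_s|\le\delta\quad\text{for all }s,\tag{9}$$
where $\delta=m^{-1/2}\log^{C}m$ for a suitable constant $C$.

We claim that
$$\sum_s\bar V_s=m\sigma^2(c)+\tilde O(\sqrt m).\tag{10}$$

First consider the second moments. Let the $d$ half-edges of one item die independently at rate 1 for time $\log(1/x_T)$. The conditional expectation of $w(\text{final degree})$ is a martingale whose jumps are given by $-A$. Its variance is the expected sum of its squared jumps, so
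$$\operatorname{Var}w(\mathrm{Bin}(d,x_T))=d\int_{x_T}^1\mathbb E\,A\big(\mathrm{Bin}(d-1,u),x_T/u\big)^2\,\mathrm du.$$
For a bucket, first let half-edges arrive at rate 1 for time $cd$, and then let them die. The same argument gives
$$\operatorname{Var}w(\mathrm{Po}(cd\,y_T))=\int_0^{cd}\mathbb E\,\hat A(\mathrm{Po}(u),cd-u)^2\,\mathrm du+cd\int_{y_T}^1\mathbb E\,A\big(\mathrm{Po}(cd\,u),y_T/u\big)^2\,\mathrm du.$$
An item step lowers $x_s$ by $1/(Ny_s)$, and a bucket step lowers $y_s$ by $1/(Nx_s)$. So the predicted second moments are Riemann sums for $n$ times the first expression and $m$ times the second. Their total is $m\sigma^2(c)+\Lambda+\tilde O(\sqrt m)$.

Next consider the means. We have
$$A(j,p)=p\,\mathbb P(\mathrm{Bin}(j,p)\ge\kappa),\qquad \hat A(j,z)=y_T\,\mathbb P\big(\mathrm{Bin}(j,y_T)+\mathrm{Po}(zy_T)\ge k\big).\tag{11}$$
Hence the predicted mean is $\Lambda/N+O(\Delta)$ at a throw, and $\Lambda/L_s+O(\Delta)$ at a step of either type. Since $L_T=\Lambda+O(m\Delta)$, the squared means sum to
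$$\Lambda^2\Big(\frac1N+\sum_{s<T}\frac1{L_s^2}\Big)+\tilde O(\sqrt m)=\frac{\Lambda^2}{L_T}+\tilde O(\sqrt m)=\Lambda+\tilde O(\sqrt m).$$
Subtracting proves (10).

We also need lower bounds on $\bar V_s$. They follow from (11) by comparing two outcomes for $J$.

* At throw $i$, the variance is $\Omega(i/m)$. Compare $J=0$ with $J=1$ if $i\le N/2$, and with $J=k$ otherwise.
* At the initial steps, where $\gamma(x_s)=1$, we have $y_s=1$ and $x_s=1-s/N$. Also $p$ is bounded away from 0 and 1. Comparing $J=d-1$ with $J=d-2$ gives $\bar V_s=\Omega(s/m)$.
* At every later step, the light mass is $\Omega(x_s-x)=\Omega((T-s)/m)$ by (3) and (7). The heavy mass is $\Omega(1)$, and there $A\ge p^{\kappa+1}=\Omega(1)$. So $\bar V_s=\Omega((T-s)/m)$.

Consequently $\sigma^2(c)$ is bounded away from zero, and
$$\sum_s\frac{\delta^2}{\bar V_s+\delta}=O(\delta^2m\log m)=\tilde O(1).\tag{12}$$

**Step 5: normal approximation.** We use Bolthausen's theorem [B, Theorem 2]: if $q\ge2$ martingale differences are bounded by a constant, and their conditional variances sum to a deterministic number $S^2$, then their sum is within $O(q\log q/S^3)$ of $S\mathcal N$ in Kolmogorov distance.

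Define new differences $\xi'_s$ as follows.

* If $\bar V_s<2\delta$, put $\xi'_s=0$.
* If $\bar V_s\ge2\delta$ and $|V_s-\bar V_s|\le\delta$, put $\xi'_s=\xi_s(\bar V_s/V_s)^{1/2}$.
* Otherwise put $\xi'_s=\pm\bar V_s^{1/2}$, with a fresh fair sign.

These are bounded martingale differences with deterministic conditional variances. By (10) and (12), those variances sum to $m\sigma^2(c)+\tilde O(\sqrt m)$.

On the event (9), the conditional variance of $\xi_s-\xi'_s$ is $O(\delta^2/(\bar V_s+\delta))$. By (12) and Freedman's martingale inequality, $M-\sum_s\xi'_s=\tilde O(1)$ w.o.p. Apply Bolthausen's theorem to $\sum_s\xi'_s$ and use (8). A shift of $\tilde O(1)$ and a change of $\tilde O(\sqrt m)$ in the variance each cost $\tilde O(m^{-1/2})$ in Kolmogorov distance. ∎

## 4. Maximisers inside the core

In Lemmas 6–8, $K$ is a configuration model with a typical degree sequence, and $e_K$ is its number of edges. For $W\subseteq K$, let $\operatorname{vol}(W)$ be its degree sum in $K$. Let $\partial W$ be the number of edges between $W$ and $K\setminus W$.

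We use the following result of Leconte, Lelarge and Massoulié. It is [LLM, Theorem 1] with all edge capacities equal to 1; see also [L].

**Theorem (LLM).** Suppose that bipartite graphs with sides $A,B$ and integer vertex constraints converge locally to the unimodular two-type Galton–Watson tree with (degree, constraint) laws $(d_A,w_A)$ and $(d_B,w_B)$, of finite means. Then the maximum size of a subgraph obeying the degree constraints, divided by $|A|$, tends to
$$\inf_{p,q}\Big\{\mathbb E\min\big(w_A,\mathrm{Bin}(d_A,1-p)\big)+\frac{\mathbb Ed_A}{\mathbb Ed_B}\,\mathbb E\big[w_B\mathbf 1\{\mathrm{Bin}(d_B,q)>w_B\}\big]\Big\}.$$
The infimum is over $p,q\in[0,1]$ satisfying
$$q=\mathbb P\big(\mathrm{Bin}(d_A^*-1,1-p)<w_A^*\big),\qquad p=\mathbb P\big(\mathrm{Bin}(d_B^*-1,q)\ge w_B^*\big),$$
where stars denote the laws biased by degree.

Take $w_A=(d_A-\kappa_A)_+$ and $w_B=\kappa_B$. At a solution $(p,q)$, the variable $Y=\mathrm{Bin}(d_B,q)$ satisfies $\mathbb E[Y\mathbf 1\{Y>\kappa_B\}]=pq\,\mathbb Ed_B$. By Lemma 4(i), $\max_W\operatorname{ex}(W)/|A|$ therefore tends to the supremum, over these solutions, of
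$$\mathbb E(\mathrm{Bin}(d_A,p)-\kappa_A)_++\frac{\mathbb Ed_A}{\mathbb Ed_B}\,\mathbb E(\mathrm{Bin}(d_B,q)-\kappa_B)_+-pq\,\mathbb Ed_A.\tag{13}$$
The two equations for $(p,q)$ say exactly that the gradient of (13) vanishes.

**Lemma 6.** For every $\beta>0$, w.o.p. every maximiser $W$ of the excess in $K$ has $\partial W\le\beta m$.

*Proof.* By compactness, it suffices to treat sequences along which $n/m$ converges. Denote the limit by $c$.

Fix a small $\varepsilon>0$. Independently for each edge, keep it with probability $1-2\varepsilon$. Otherwise delete it and place a token on a uniformly chosen endpoint. Let $t(v)$ be the number of tokens on $v$, let $e'$ count kept edges, and put
$$\operatorname{ex}_\varepsilon(W)=e'(W)+\sum_{v\in W}(t(v)-\kappa(v)).$$
An edge inside $W$ always contributes 1, and a boundary edge contributes 1 with probability $\varepsilon$. Therefore
$$Y_\varepsilon:=\max_W\big(\operatorname{ex}(W)+\varepsilon\,\partial W\big)\le\mathbb E\big[\max_W\operatorname{ex}_\varepsilon(W)\,\big|\,K\big].\tag{14}$$

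With $\kappa'=(\kappa-t)_+$, we have
$$\operatorname{ex}_\varepsilon(W)\le e'(W)-\kappa'(W)+\sum_v(t(v)-\kappa(v))_+.$$
Given the kept degrees and the token counts, the kept graph is a configuration model. The empirical laws of these data converge in probability, together with their means. So the kept graph converges locally in probability to the corresponding Galton–Watson tree, and (13) applies to it with $\kappa'$.

To evaluate the result, put $p'=\varepsilon+(1-2\varepsilon)p$ and $q'=\varepsilon+(1-2\varepsilon)q$. For $j\ge0$,
$$(t-\kappa)_++(j-\kappa')_+=(t+j-\kappa)_+.$$
Also, $t(v)+\mathrm{Bin}(\text{kept degree of }v,\,p)$ has law $\mathrm{Bin}(\deg_Kv,p')$. Using typicality, (14) and bounded convergence, we find that $\limsup\mathbb EY_\varepsilon/m$ is at most the largest value of
$$\Psi_\varepsilon(p,q)=c\phi(xp')+\psi(\lambda q')-\lambda x(1-2\varepsilon)pq$$
at a zero of its gradient in $[0,1]^2$.

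The gradient of $\Psi_0$ vanishes exactly when $(xp,\lambda q)$ solves (1). By Lemma 3 there are three such points: $(0,0)$, $(1,1)$ and an intermediate point. The values there are $0$, $f(c)$ and a negative number.

The Hessian determinant of $\Psi_0$ is
$$(\lambda x)^2\big(c\phi''(xp)\psi''(\lambda q)-1\big).$$
It is nonzero at $(1,1)$ because $\theta<1$. It is nonzero at $(0,0)$ because $rk\ge2$ implies $\phi''(0)\psi''(0)=0$.

Now $\nabla\Psi_\varepsilon=\nabla\Psi_0+O(\varepsilon)$. So, for small $\varepsilon$, a stationary point of $\Psi_\varepsilon$ either is near the intermediate point, where the value is negative, or is within $O(\varepsilon)$ of $(0,0)$ or $(1,1)$. In the latter case the identity
$$\Psi_\varepsilon(p,q)=\Psi_0(p',q')+\lambda x\big[\varepsilon^2+\varepsilon(1-2\varepsilon)(p+q-2pq)\big]$$
shows that the value is at most $f(c)_++O(\varepsilon^2)$.

Switching two pairs of the matching changes $Y_\varepsilon$ by at most 2. By Azuma's inequality, w.o.p. $Y_\varepsilon\le m(f(c)_++O(\varepsilon^2))$. A maximiser $W$ has
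$$\operatorname{ex}(W)\ge\max(0,\operatorname{ex}(K))=mf(c)_+-o(m).$$
Hence $\partial W=O(\varepsilon m)$. Choosing $\varepsilon$ small proves the lemma. ∎

**Lemma 7.** For every $\delta>0$ there is $\beta>0$ such that, w.o.p., every $W\subseteq K$ with $\partial W\le\beta m$ has $\operatorname{vol}(W)\le\delta m$ or $\operatorname{vol}(K\setminus W)\le\delta m$.

*Proof.* Let $H$ be the binary entropy, in natural logarithms. Suppose the items of $W$ have degree sum $\alpha e_K$ and its buckets have degree sum $\alpha'e_K$. For a counterexample, $|\alpha-\alpha'|=O(\beta)$. So, for small $\beta$, $\alpha$ is bounded away from 0 and 1 in terms of $\delta$.

All item degrees are at least $r+1$, so
$$\prod_{\text{items }v}\Big(\alpha^{\deg v/(r+1)}+(1-\alpha)^{\deg v/(r+1)}\Big)\le1.$$
Expanding the product shows that at most $\exp(e_KH(\alpha)/(r+1))$ item sets have degree sum $\alpha e_K$. The same argument applies to buckets, with $\alpha'$ and $k+1$.

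For fixed $W$, the partners of its item half-edges form a uniform set of $\alpha e_K$ bucket half-edges. The symmetric difference of this set with the bucket half-edges of $W$ has size $\partial W$. Hence
$$\mathbb P(\partial W\le\beta m)\le\sum_{i\le\beta m}\binom{e_K}{i}\Big/\binom{e_K}{\alpha e_K}.$$

Since $\frac1{r+1}+\frac1{k+1}\le\frac56$, the expected number of counterexamples with given $(\alpha,\alpha')$ is at most
$$\exp\big(-e_KH(\alpha)/6+\epsilon(\beta)m+o(m)\big),$$
where $\epsilon(\beta)\to0$ as $\beta\to0$. Take $\beta$ small and sum over the $O(m^2)$ pairs $(\alpha,\alpha')$. ∎

An *obstruction* is a connected subgraph $F$ of $K$ with minimum degree at least 2 and
$$e(F)-|F|\ge\max(1,\operatorname{sl}(F)).$$
The next lemma rests on the subcriticality of the slack-zero vertices. In the physics literature these are known as the corona of the core [GDM].

**Lemma 8.** There are $\delta>0$ and $\rho<1$ such that, for every $z\ge0$, the probability that $K$ has an obstruction with between $z$ and $\delta m$ edges is $O(\rho^z/m)$.

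*Proof.* Choose $\rho<1$ with $\theta<\rho^4$ throughout the compact range of $c$. For small $\delta$, any prescribed $i\le\delta m$ pairs of half-edges occur with probability at most $(\rho e_K)^{-i}$.

It suffices to show that $\mathbb E\sum_F\rho^{-e(F)}=O(1/m)$, where the sum is over obstructions with at most $\delta m$ edges. We therefore count potential obstructions with weight $(\rho^2e_K)^{-1}$ per edge.

Let $j=e(F)-|F|$. Call a vertex of $F$ *special* if it has positive slack or has degree at least 3 in $F$. The number $t$ of special vertices satisfies $1\le t\le3j$. The graph $F$ consists of $t+j$ paths, possibly closed, between special vertices. The interior vertices of these paths have slack zero.

There are $(\theta_I+o(1))e_K$ ways to choose a slack-zero item with an ordered pair of its half-edges. For a bucket there are $(\theta_B+o(1))e_K$ ways. Paths alternate between the sides, and $\theta_I\theta_B<\rho^4$. So the total weight of all possible paths between two given half-edges is a geometric sum of size $O(1/m)$.

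There are at most $(O(m))^t/t!$ choices of special vertices. Their degrees in $K$ sum to $O(j)$, because their total slack is at most $j$. So there are $2^{O(j)}$ choices of the $2(t+j)$ half-edges used at them. These can be paired into path ends in at most $(8j)^{t+j}$ ways.

The total weight for a given $j$ is thus at most
$$\sum_{t\le3j}C_1^j\,m^{-j}\frac{(8j)^{t+j}}{t!}\le\Big(\frac{C_2j}{m}\Big)^j,$$
with $C_1,C_2$ independent of $\delta$. If $C_2\delta\le1/2$, the sum over $1\le j\le\delta m$ is $O(1/m)$. ∎

**Lemma 9.** For each integer $C$ there are $\delta,a>0$ such that $G_{Cm}$ has the following properties.

(i) With probability $1-O(1/m)$, no set of $w$ vertices with $1\le w\le\delta m$ spans at least $6w/5$ edges.

(ii) With probability $1-O(m^{-1/2})$, no set of $w\le a\log m$ vertices spans more than $w$ edges.

*Proof.* The expected number of $w$-sets spanning at least $t$ edges is at most
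$$\binom{(C+1)m}{w}2^{dw}(w/m)^t\le C_3^w(w/m)^{t-w}.$$
Sum over $w$, with $t=\lceil6w/5\rceil$ for (i) and $t=w+1$ for (ii). ∎

## 5. Proof of Theorem 1

Fix $c_1\in(c_0,c^*)$ and a large integer $C$. We verify the hypothesis of Lemma 4(iv) in three ranges.

**The range $c_1m\le n\le Cm$.** Choose $\delta$ small enough for Lemmas 8 and 9. By Proposition 5 and Lemmas 6 and 7, w.o.p. every $n$ in this range satisfies
$$\operatorname{vol}(W_n)\le\delta m\quad\text{or}\quad\operatorname{vol}(K_n\setminus W_n)\le\delta m.$$

Consider the first case. Inside $W_n$, items have degree at least $r+1$ and buckets have degree at least $k+1$. So $|W_n|\le\frac56e(W_n)$, and Lemma 9(i) gives $W_n=\emptyset$.

In the second case, suppose a component of $K_n-W_n$ has more edges than vertices. Repeatedly removing its leaves preserves $e(F)-|F|$ and does not increase the total slack. By Lemma 4(iii), the result is an obstruction with at most $\delta m$ edges.

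For a single $n$, Lemma 8 with $z=0$ bounds the probability of this by $O(1/m)$. For all $n$ together, Lemma 9(ii) excludes obstructions with at most $a\log m$ edges. Lemma 8 and a union bound over $n$ exclude the others, with failure probability $O(\rho^{a\log m})$.

**The range $n<c_1m$.** Put $n_1=\lceil c_1m\rceil$. Since $f(c_1)<0$, w.o.p. $X_{n_1}<0$. By the previous range, $D_{n_1}=0$ with probability $1-O(1/m)$. Lemma 4(ii) then gives $W_n=\emptyset$ for all $n\le n_1$.

**The range $n>Cm$.** In a graph with $n'$ items, let $U$ be the set of buckets outside the smallest maximiser. If $i(U)$ items have a choice in $U$, that maximiser has excess at most $\ell n'-i(U)-k(m-|U|)$. The whole vertex set has excess $\ell n'-km$. Hence $i(U)\le k|U|$.

Suppose $n'\ge c'm$ with $c'\ge2k$. Chernoff's bound for the items' first choices gives
$$\mathbb P(|U|=s)\le\binom ms\exp(-c's/8).\tag{15}$$
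For $c'=24\log m$, this shows that $U=\emptyset$ with probability $1-O(m^{-2})$. By Lemma 4(ii), $K_n-W_n$ then has no edges for any $n\ge24m\log m$.

It remains to treat the blocks $im\le n\le(i+1)m$, for integers $C\le i\le24\log m$. A connected multigraph with more edges than vertices contains a path together with two further edges between its vertices. So, if the hypothesis of Lemma 4(iv) fails in block $i$, then $G_{(i+1)m}$ contains one of the following patterns, with all its buckets outside $W_{im}$:

* a path on $\lceil\log m\rceil$ vertices;
* a shorter path with two further edges between its vertices.

Fix a potential pattern with $b$ buckets. It has at most $b+1\le2b$ items. Delete these items from $G_{im}$, and let $U$ be the set of buckets outside the smallest maximiser of the resulting graph. By Lemma 4(ii), the pattern's buckets must lie in $U$. Moreover, $U$ is independent of the pattern's edges.

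For large $C$, (15) with $c'=i/2$ gives $\mathbb P(|U|\ge m/i^3)\le\exp(-\sqrt m)$. By symmetry among the buckets, the $b$ given buckets all lie in $U$ with probability at most $2i^{-3b}$.

The expected number of paths with $b$ buckets in $G_{(i+1)m}$ is $O(m(2id^2)^{2b})$. Requiring two further edges multiplies this bound by $O(b^4/m^2)$. So, for large $C$, the failure probability in block $i$ is at most
$$O(m)\sum_{b\ge(\log m)/3}\Big(\frac{4d^4}{i}\Big)^b+O\Big(\frac1m\Big)\sum_{b\ge1}b^4\Big(\frac{4d^4}{i}\Big)^b=O(1/m).$$
There are $O(\log m)$ blocks, which completes the proof. ∎

## 6. Proof of Theorem 2

Part (a) follows from Proposition 5 and the single-time statement of Theorem 1.

For (b), let $\Phi$ be the standard normal distribution function. Since $D_n$ is nondecreasing, (a) gives, for $c=n/m$ near $c^*$,
$$\mathbb P(\tau\le n)=\mathbb P(D_n>0)=\Phi\big(\sqrt m\,f(c)/\sigma(c)\big)+\tilde O(m^{-1/2}).$$
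The functions $f$ and $\sigma$ are smooth near $c^*$, with $f(c^*)=0$ and $f'(c^*)=\phi(x(c^*))$. Hence, in the window $|n-c^*m|\le\sqrt m\log^2m$,
$$\mathbb P(\tau\le n)=\Phi\Big(\frac{n-c^*m}{\nu\sqrt m}\Big)+\tilde O(m^{-1/2}).\tag{16}$$
Monotonicity extends (16) to all $n$.

By (8) and Azuma's inequality, $X_n=mf(c)+O(\sqrt m\log m)$ w.o.p. Applying Theorem 1 at the two ends of the window shows that $\tau$ lies inside it with probability $1-O(1/m)$. Also $\tau\le km+1$ always, so the exceptional event contributes $O(1)$ to $\mathbb E\tau$. Summing (16) over the window gives $\mathbb E\tau=c^*m+\tilde O(1)$. ∎
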